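# The late-time attractor of non-supersymmetric D8/O8 cosmologies

Claude

*Autonomous unpublished manuscript*

## Introduction

When supersymmetry is broken in an orientifold, the tensions of the branes and O-planes generally fail to cancel and flat space stops solving the field equations. One must then find which geometry replaces it. An exact solution answers only part of this question, since one also needs to know whether nearby initial conditions have the same future.

The supersymmetric background of D8-branes and O8-planes on an interval was obtained by Polchinski and Witten [1]. A few years later Dudas and Mourad found the cosmologies driven by a ten-dimensional dilaton tadpole [2]. In 2002 Dudas, Mourad and Timirgaziu treated a tadpole localized at the two ends of the interval [3]. In their solution, called DMT below, the two ends move at constant velocity through the supersymmetric bulk. After compactification it gives constant gauge couplings and a growing Planck mass [4]. These are the central results of Timirgaziu's thesis [5].

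The DMT solution has three limitations. It is derived from a separable ansatz, which excludes waves travelling between the walls. For a positive bulk potential it needs tensions of opposite signs, both large enough in absolute value. Finally, its stability was examined in [4] only for the motion of probe branes.

Several related problems have been studied. Chamblin and Reall described dilatonic walls moving in a locally static bulk [6], and exact solutions with two walls of opposite tensions were given in [7]. Growing radion modes of inflating two-brane systems were found in [8, 9]. For ten-dimensional tadpoles, linear perturbations were analysed in [10] and homogeneous cosmologies were recently surveyed in [11]. Mosny, Conlon and Copeland argued that the fluctuations of a scalar field can supply the radiation of a tracker solution [12, 13], using spatial averages and lattice simulations with a homogeneous metric. Rigorous late-time results with backreacting waves exist for vacuum spacetimes with $T^2$ symmetry and no boundary [14, 15].

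Here we study the nonlinear equations of the D8/O8 system with localized sources and arbitrary dependence on time and on the interval coordinate. We prove that **whenever the total tension is positive, an open set of initial data evolves to one and the same late-time regime**. This regime is sustained by waves reflected between the walls. It is geodesically complete to the future, the string coupling tends to zero, and the gauge couplings tend to constants. Its exponents depend neither on the tensions nor on the bulk potential, and they differ from those of DMT. We also prove that **the DMT solution is unstable**: it lies on the boundary of this basin of attraction, and on the boundary of an open set of collapsing data.

The underlying mechanism is that of [12, 13], and the exact solutions of Section 2.2 are built from those of [6]. To our knowledge, the attractor of the localized system and the proof of convergence to it are new.

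**Plan of the paper.**

- Section 1 reduces the field equations to a system of wave equations on a strip.
- Section 2 gives a criterion for collapse and describes the solutions without waves.
- Section 3 computes the effect of one round trip of the waves.
- Section 4 establishes global existence and the late-time behaviour.
- Section 5 treats stability and the four-dimensional cosmology.

## 1. Introductory notions

### 1.1 The effective action

After elimination of the nine-form, the action of [3, 5] reads, in the Einstein frame,

$$
I=\frac1{2\kappa^2}\int d^{10}x\sqrt{-g}\Big[R-\tfrac12(\partial\Phi)^2-2\kappa^2\Lambda_e e^{5\Phi/2}\Big]-\sum_{i=0,1}T_i\int d^9x\sqrt{-\gamma}\,e^{5\Phi/4}. \tag{1}
$$

Here $\Lambda_e=\Lambda_1+\kappa^2q_0^2/4$ combines the one-loop cosmological constant and the R-R charge. The bulk integral covers a circle with the identification $y\sim-y$. Walls 0 and 1 sit at $y=0$ and $y=\ell$. With $n$ the outward unit normal, the junction conditions are

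$$
K_{\mu\nu}=\frac{\kappa^2T_i}{16}e^{5\Phi/4}\gamma_{\mu\nu},\qquad n\cdot\partial\Phi=-\frac54\kappa^2T_i\,e^{5\Phi/4}. \tag{2}
$$

We set

$$
\Lambda=9\kappa^2\Lambda_e,\qquad \tau_i=\tfrac32\kappa^2T_i,\qquad \tau=\tau_0+\tau_1 .
$$

Our only assumption on the parameters is $\tau>0$.

In the $SO(M)\times USp(32-M)$ model one has $T_0=q_0=(M-16)T_8$ and $T_1=(48-M)T_8$, so $\tau>0$ for every $M$. With $\Lambda_1$ neglected, the DMT solution exists only for $M<16$ [3].

### 1.2 The equations of motion

We consider the metrics

$$
ds^2=e^{2B}(-dt^2+dy^2)+e^{2A}\sum_{r=1}^8e^{2a_r}dx_r^2,\qquad \sum_r a_r=0, \tag{3}
$$

where $A,B,a_r$ and $\Phi$ are arbitrary functions of $(t,y)$. In [3], $a_r=0$ and the combinations $\Phi+20A$ and $B-A$ are taken independent of $y$. Conditions (2) only require their normal derivatives to vanish on the walls.

Let $u=(t-y)/2$, $v=(t+y)/2$ and $W=\kappa^2\Lambda_e e^{2B+5\Phi/2}$. The bulk equations are

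$$
\begin{aligned}
&A_{uv}+8A_uA_v=\tfrac14W,\qquad \Phi_{uv}+4(A_u\Phi_v+A_v\Phi_u)=-5W,\\
&a_{uv}+4(A_ua_v+A_va_u)=0,\qquad B_{uv}=28A_uA_v-\tfrac34W-\tfrac14(\Phi_u\Phi_v+2a_u\!\cdot a_v),\\
&A_{uu}+A_u^2-2A_uB_u+\tfrac1{16}(\Phi_u^2+2|a_u|^2)=0\quad\text{and}\quad(u\to v).
\end{aligned} \tag{4}
$$

They simplify in the variables

$$
N=8A,\quad H=e^{3N},\quad \sigma=B+\tfrac54\Phi+24A,\quad \psi=\Phi+20A,\quad \chi=\big(\sqrt{3/2}\,\psi,\ \sqrt3\,a_r\big). \tag{5}
$$

Substitution gives three evolution equations,

$$
N_{uv}+N_uN_v=\frac{2\Lambda e^{2\sigma}}{9H^2}, \tag{6}
$$

$$
\chi_{uv}+\tfrac12(N_u\chi_v+N_v\chi_u)=0, \tag{7}
$$

$$
\sigma_{uv}+N_uN_v+\frac{\Lambda e^{2\sigma}}{9H^2}+\tfrac16\chi_u\!\cdot\chi_v=0, \tag{8}
$$

and two constraints,

$$
\mathcal C^-\equiv H_{uu}-2\sigma_uH_u+H|\chi_u|^2=0,\qquad \mathcal C^+\equiv H_{vv}-2\sigma_vH_v+H|\chi_v|^2=0. \tag{9}
$$

On wall $i$, conditions (2) become

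$$
\sigma_y=\chi_y=0,\qquad H_y=c_i\,e^{\sigma},\qquad c_0=-\tau_0,\quad c_1=\tau_1 . \tag{10}
$$

In terms of the two-dimensional metric $\hat g=e^{2\sigma}(-dt^2+dy^2)$, the original fields are

$$
ds^2=H^{1/12}\Big[e^{-5\psi/2}\hat g+\sum_re^{2a_r}dx_r^2\Big],\qquad e^\Phi=e^{\psi}H^{-5/6}. \tag{11}
$$

We shall also use the scalars $P=e^{-2\sigma}H_uH_v$ and $\mu=(P+\Lambda)H^{-2/3}$. By (6) and (9),

$$
H_{uv}=\frac{2(P+\Lambda)}{3H}e^{2\sigma},\qquad \mu_v=-H^{1/3}e^{-2\sigma}H_u|\chi_v|^2\quad\text{and}\quad(u\leftrightarrow v). \tag{12}
$$

The DMT solution corresponds to $\Lambda=m^2>0$, $\tau_0=-m\cosh\omega$, $\tau_1=m\cosh(\lambda\ell+\omega)$ and

$$
\chi=0,\qquad \sigma=\lambda t,\qquad H=G_0+\frac m\lambda e^{\lambda t}\sinh(\lambda y+\omega). \tag{13}
$$

We take $m,\lambda,G_0>0$ and $\omega\ge0$, so that $H>0$ everywhere. This solution has $\mu=0$.

### 1.3 Initial data

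Initial data consist of $(N,\sigma,\chi)\in C^2$ and their time derivatives in $C^1$ at $t=0$, with the corresponding topology. They must obey (9), (10) and the first time derivative of (10).

Equations (6)–(8) and (10) form a semilinear wave system on a strip. We use its standard local theory, obtained by iteration along reflected characteristics:

- There is a unique maximal $C^2$ solution.
- On the causal past of any point, it depends continuously on the data.
- It extends through such a region as long as the fields and their first derivatives remain bounded there.

The constraints propagate. Indeed, (6)–(8) give $\partial_u\mathcal C^+=2N_u\mathcal C^+$ and $\partial_v\mathcal C^-=2N_v\mathcal C^-$, while (10) gives $\mathcal C^+=\mathcal C^-$ on the walls.

We shall need to perturb the data. On a time slice the constraints are ordinary differential equations,

$$
\begin{aligned}
\partial_yH&=\tfrac12(H_v-H_u),\\
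\partial_yH_v&=\sigma_vH_v-\tfrac12H_{uv}-\tfrac12H|\chi_v|^2,\\
\partial_yH_u&=-\sigma_uH_u+\tfrac12H_{uv}+\tfrac12H|\chi_u|^2,
\end{aligned} \tag{14}
$$

with $H_{uv}$ given by (12). Choose $\sigma,\sigma_t,\chi,\chi_t$ and the values of $H,H_t$ at $y=0$. Equations (14) then determine $H$ and $H_t$ on the slice, and only the condition $H_y=c_1e^\sigma$ at $y=\ell$ remains.

To impose it, add $\nu f(y)$ to $\sigma_t$, where $f\ge0$ is a bump of unit integral supported in the interior near $y=\ell$. As its support approaches $\ell$, equations (14) give $\partial_\nu H_y(\ell)\to H_t(\ell)$ at $\nu=0$. The implicit function theorem therefore applies whenever $H_t(\ell)\ne0$. In that case, any small change of $H_t(0)$, and any small compactly supported change of $\chi_t$, can be completed to nearby admissible data.

## 2. Motion of the walls

### 2.1 Collapse

On a wall, let a dot denote $d/ds$, where $ds=e^\sigma dt$. By (10), $P=\dot H^2-\tau_i^2$. Adding the two constraints and using (12) gives $\ddot H=(P+\Lambda)/3H-H|\dot\chi|^2/2$. For $Z=H^{2/3}$ this becomes

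$$
\ddot Z=-\frac{2(\tau_i^2-\Lambda)}{9Z^2}-\frac13Z|\dot\chi|^2, \tag{15}
$$

$$
\mu=\frac94\dot Z^2-\frac{\tau_i^2-\Lambda}{Z},\qquad \dot\mu=-\frac32Z\dot Z|\dot\chi|^2 . \tag{16}
$$

Each wall thus obeys a radial Kepler equation, with an additional attraction due to the waves. In the DMT solution both walls have exactly the escape velocity.

Suppose that $\tau_i^2\ge\Lambda$, so that $Z$ is positive and concave. If $\dot Z<0$ at some time, the future range of $s$ is finite.

The same holds if $\mu<0$ at some time, which requires $\tau_i^2>\Lambda$. Otherwise $\dot Z\ge0$ would hold on an infinite range of $s$, so $\mu$ would not increase. Then (16) would bound $Z$ from above and (15) would keep $\ddot Z$ below a negative constant, a contradiction.

It remains to pass to physical time. By (11), the proper time elements are $Z^{1/16}e^{-5\psi/4}ds$ in the Einstein frame and $Z^{-1/4}e^{-\psi}ds$ in the string frame.

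If $\dot Z\ge0$ throughout the finite range of $s$, then $Z$ is bounded above and below and (15) bounds $\int|\dot\chi|^2ds$. Hence $\psi$ is bounded and both proper times are finite.

Once $\dot Z<0$, equation (15) gives, for any $c>0$,

$$
c|\dot\psi|\le\frac{Z\dot\psi^2}{2|\dot Z|}+\frac{c^2|\dot Z|}{2Z}\le\frac d{ds}\ln\big(|\dot Z|Z^{-c^2/2}\big).
$$

Taking $c=5/4$ and $c=1$ bounds the two elements by constant multiples of $Z^{-23/32}|dZ|$ and $Z^{-3/4}|dZ|$. Both are integrable at $Z=0$. We have proved:

**Result 1.** *If $\tau_i^2\ge\Lambda$, and if $\dot H<0$ or $\mu<0$ at one point of wall $i$, this wall has a finite future proper time in both frames.*

### 2.2 Solutions without waves

If $\chi$ is constant, so is $\mu$, by (12). Where $H_v>0$, the constraint $\mathcal C^+=0$ shows that $dU=2e^{2\sigma}H_v^{-1}du$ defines a function of $u$ alone. In the coordinates $(U,H)$,

$$
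\hat g=P\,dU^2-2\,dU\,dH,\qquad P=\mu H^{2/3}-\Lambda . \tag{17}
$$

This is the type II bulk of [6]. Conversely, null coordinates for (17) satisfy $H_u=PU'/2$ and $e^{2\sigma}=U'H_v/2$, from which (6)–(9) follow.

Conditions (10) say that wall $i$ is a geodesic of $\hat g$ with Killing momentum $P\dot U-\dot H=-c_i$. An expanding wall is therefore a curve $U_i(H)$ with

$$
\frac{dU_i}{dH}=F(P,c_i),\qquad F(P,c)=\frac1{\sqrt{P+c^2}\,\big(\sqrt{P+c^2}+c\big)} . \tag{18}
$$

The bulk is the region $U_1\le U\le U_0$. Since $\partial_cF=-(P+c^2)^{-3/2}$ and $c_1-c_0=\tau>0$, its width $D=U_0-U_1$ obeys

$$
\frac{dD}{dH}=\int_{c_0}^{c_1}\frac{dc}{(P+c^2)^{3/2}}>0 . \tag{19}
$$

Take $\mu>0$. Choose $H_*$ such that $F$ is finite and positive for all $H\ge H_*$ and $c\in[c_0,c_1]$, and take $D(H_*)>0$. Any large $H_*$ will do.

The walls then never meet, and $U_i\to\infty$ because $F\sim1/P$. The null rays obey $dU=0$ or $dH/dU=P/2$, so each of them reaches a wall. Labelling the rays through their successive reflections gives the coordinates $(t,y)$. We thus have exact solutions that expand forever, for all $\tau>0$ and all $\Lambda$.

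## 3. Waves between the walls

### 3.1 Null crossings

Where $N_u,N_v>0$, equations (6) and (9) can be written

$$
\partial_u\ln N_v=\Big(\frac{2\Lambda}P-1\Big)N_u, \tag{20}
$$

$$
\partial_v\ln P=2\Big(1+\frac\Lambda P\Big)N_v-\frac{|\chi_v|^2}{3N_v}, \tag{21}
$$

together with their images under $u\leftrightarrow v$. On wall 0, conditions (10) give the reflection law

$$
\chi_u=\chi_v,\qquad N_u=e^{2\theta}N_v,\qquad \sinh\theta=\tau_0/\sqrt P . \tag{22}
$$

On wall 1 one exchanges $u$ and $v$ and replaces $\tau_0$ by $\tau_1$.

We call a *crossing* a future-directed null segment from one wall to the other, along which $N_u,N_v>0$. Let $p$ be its initial point and $h$ the increase of $N$ along it. Parametrize it by $N=N(p)+h\xi$, with $0\le\xi\le1$, and define the wave profile

$$
w(\xi)=\frac{d\chi}{d\xi},\qquad \bar w=\int_0^1w\,d\xi,\qquad \tilde w=w-\bar w .
$$

With $\|\cdot\|$ the norm of $L^2(0,1)$, we attach to the crossing three coordinate-independent numbers:

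$$
S=\frac{\|w\|^2}{6h^2},\qquad k=\frac{\tau}{h\sqrt{P(p)}},\qquad L=\frac hk\,e^{S+2k}. \tag{23}
$$

The numbers $S$ and $k$ compare the wave energy and the total tension with the expansion rate. Neither will be assumed small. The small quantity will be $L$.

In this section $O(\cdot)$ involves constants depending only on $\tau_0,\tau_1,\Lambda$. Put $\varepsilon=h(1+S+k)$. Since $k(1+S+k)^3e^{-S-2k}$ is bounded,

$$
\varepsilon=O(L),\qquad (1+S+k)\,\varepsilon^2=O(hL),\qquad \frac{\tau_i}{\sqrt{P(p)}}=O(\varepsilon),\qquad \frac\Lambda{P(p)}=O(\varepsilon^2). \tag{24}
$$

### 3.2 One reflection

Consider a crossing that leaves wall 0, with $\varepsilon$ small. This crossing, the null segment returning from its endpoint, and wall 0 bound a triangle.

Reparametrize $u$ and $v$ by the same function, so that $v=\xi$ on the crossing. The triangle becomes $0\le u\le v\le1$. The crossing is $u=0$, the wall is $u=v$, and the returning segment is $v=1$. Equations (7) and (20)–(22) keep their form.

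We integrate along broken rays. The ray with label $x$ runs from $(0,x)$ to the wall at $(x,x)$, and then to $(x,1)$. Its running coordinate, first $u$ and then $v$, covers $[0,1]$ exactly once.

**Existence in the triangle.** Assume that, up to some time,

$$
N_u/h,\quad N_v/h,\quad P/P(p)\ \in\ [\tfrac12,2].
$$

This holds near $p$. Equations (20), (22) and (24) then give $N_u,N_v=h(1+O(\varepsilon))$.

Let $\rho(x)=|w(x)|+\|w\|$, and let $Q$ be the supremum of $|\chi_v|/\rho(v)$ and $|\chi_u|/\rho(u)$ on the region considered. (If $w=0$, take for $\rho$ an arbitrarily small positive constant.) Integration of (7) along the ray $x$ changes the transported derivative of $\chi$ by at most

$$
hQ\Big(\rho(x)+\int_0^1\rho\Big)\le3hQ\rho(x).
$$

Hence $Q\le1+3hQ$, so $Q\le2$ for $h\le1/6$, and

$$
|\chi_v-w(v)|\le6h\rho(v),\qquad |\chi_u-w(u)|\le6h\rho(u). \tag{25}
$$

Next, integrate (21) along the crossing and its image along $v=\text{const}$. This gives

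$$
\ln\frac P{P(p)}=O\big(h+\|w\|^2/h\big)=O(\varepsilon).
$$

For small $\varepsilon$ all three assumed bounds are strictly improved, so they persist by continuity.

The fields $N$ and $\chi$ and their first derivatives are now bounded. So is $\sigma$, because $e^{2\sigma}=H_uH_v/P$. In the original coordinates, (8) and (10) then bound $\sigma_u$ and $\sigma_v$. By Section 1.3 the solution fills the triangle, and the returning segment is again a crossing.

**The returning crossing.** Insert these estimates once more into (20), (22) and (7), and integrate along the complete ray $x$. Uniformly in $x$,

$$
\begin{aligned}
\ln N_u(x,1)&=\ln h-h+2\tau_0/\sqrt{P(p)}+O(\varepsilon^2),\\
\chi_u(x,1)&=\big(1-\tfrac h2\big)w(x)-\tfrac h2\bar w+O\big(\varepsilon^2\rho(x)\big).
\end{aligned} \tag{26}
$$

Let primes refer to the returning crossing. The first line shows that $d\xi'/dx=1+O(\varepsilon^2)$. Using this, and (21) along $u=0$, we find

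$$
\begin{aligned}
\ln(h'/h)&=-h+2\tau_0/\sqrt{P(p)}+O(\varepsilon^2),\\
\ln\big(P(p')/P(p)\big)&=2h(1-S)+O(\varepsilon^2),\\
\bar w'&=(1-h)\,\bar w+O(\varepsilon^2\|w\|),\\
\|\tilde w'\|&=\big(1-\tfrac h2\big)\|\tilde w\|+O(\varepsilon^2\|w\|).
\end{aligned} \tag{27}
$$

### 3.3 One round trip

By (27), $h'$, $S'$ and $k'$ differ from $h$, $S$ and $k$ by factors $1+O(\varepsilon)$. We can therefore repeat the argument at wall 1.

Let $\delta$ denote the change of a quantity between two successive crossings that leave wall 0, with $N$ and $P$ evaluated at their initial points. Put $\Delta=\delta N=h+h'$. Since $2\tau/\sqrt P=2kh=k\Delta+O(\varepsilon^2)$,

$$
\delta\ln h=(k-1)\Delta+O(\varepsilon^2),\qquad \delta\ln P=2(1-S)\Delta+O(\varepsilon^2), \tag{28}
$$

$$
\delta\big(e^N\bar w\big)=O\big(\varepsilon^2e^N\|w\|\big),\qquad \delta\big(e^{N/2}\|\tilde w\|\big)=O\big(\varepsilon^2e^{N/2}\|w\|\big). \tag{29}
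$$

At this order the individual tensions and $\Lambda$ have disappeared.

Let $\zeta=|\bar w|^2/6h^2$. From (23) and $\|w\|^2=|\bar w|^2+\|\tilde w\|^2$ we deduce

$$
\delta S=\big[(1-2k)S-\zeta\big]\Delta+O(S\varepsilon^2),\qquad \delta\ln k=(S-k)\Delta+O(\varepsilon^2). \tag{30}
$$

Now form $\delta\ln L=\delta\ln h+\delta S+2\,\delta k-\delta\ln k$. The terms containing $S$ cancel, and (24) controls the errors:

$$
\delta\ln L=-\Big[\frac12+2\Big(k-\frac12\Big)^2+\zeta+O(L)\Big]\Delta . \tag{31}
$$

This is the reason for the definition of $L$: it bounds all the error terms, and it decreases once it is small.

## 4. Late-time evolution

### 4.1 Global existence

Label by $j=0,1,\dots$ the successive crossings that leave wall 0. Choose $L_*$ so small that, for $L\le L_*$, Section 3 applies, $\Delta\le1$, and the error in the bracket of (31) is at most $1/4$.

Suppose that $L_0\le L_*$. By induction all the crossings exist and $L_{j+1}\le L_je^{-\Delta_j/4}$. Each round trip lasts a coordinate time $2\ell$, so the solution exists for all $t\ge0$. Summing this inequality, and then using (31) again, gives

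$$
\sum_{l\ge j}\Delta_lL_l\le6L_j,\qquad L_j\le CL_0\,e^{-(N_j-N_0)/2}. \tag{32}
$$

In particular $\sum_{l\ge j}\varepsilon_l^2=O(L_j)$.

Equation (28) now gives $h_j\ge c\,h_0e^{-(N_j-N_0)}$ with $c>0$. If $N_j$ were bounded, the increments $\Delta_j\ge h_j$ would be bounded below, which is impossible. Hence $N_j\to\infty$.

### 4.2 The adiabatic invariant

By (29), $e^{N_j/2}\|w_j\|$ grows at most by a factor $1+O(\varepsilon_j^2)$ at each step, so it is bounded. The increments of $e^{N_j/2}\|\tilde w_j\|$ are then summable, and this sequence has a limit $b\ge0$. More precisely,

$$
\big|\,b-e^{N_j/2}\|\tilde w_j\|\,\big|\le KL_j\,e^{N_j/2}\|w_j\|, \tag{33}
$$

where $K$ depends only on $\tau_0,\tau_1,\Lambda$. We reduce $L_*$ so that $KL_*\le1/2$. Equation (33) shows that $b>0$ as soon as $\|\tilde w_0\|>KL_0\|w_0\|$.

From now on the constants may depend on the solution, and $f\asymp g$ means that $f/g$ lies between two positive constants. Since $L_j$ and $\|w_j\|$ are both $O(e^{-N_j/2})$, the first equation of (29) reads $\delta(e^N\bar w)=O(\Delta)$. Therefore

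$$
\bar w_j=O\big(N_je^{-N_j}\big). \tag{34}
$$

### 4.3 The attractor

Suppose that $b>0$. Then $e^{N_j/2}\|w_j\|=b+O(e^{-N_j/2})$. By (32), the quantity

$$
e^{N/2}L=e^{N/2}\|w\|\;\frac{e^{S+2k}}{k\sqrt{6S}}
$$

is bounded. For large $j$, the pair $(S_j,k_j)$ therefore stays in a compact subset of $(0,\infty)^2$.

It follows that $h,\Delta,\varepsilon\asymp e^{-N/2}$, and (34) gives $\zeta/S=O(\Delta)$. In the variables $\alpha=\ln2S$ and $\beta=\ln2k$, equations (30) become

$$
\delta\alpha=(1-e^\beta)\Delta+O(\Delta^2),\qquad \delta\beta=\tfrac12(e^\alpha-e^\beta)\Delta+O(\Delta^2). \tag{35}
$$

Consider the function

$$
V=\tfrac12(e^\alpha-1-\alpha)+(e^\beta-1-\beta)-\eta\,\alpha\beta .
$$

Its increment is

$$
\delta V=\Big[-\tfrac12(e^\beta-1)^2-\tfrac\eta2\,\alpha(e^\alpha-1)+\eta\big(\beta+\tfrac\alpha2\big)(e^\beta-1)\Big]\Delta+O(\Delta^2).
$$

For small $\eta>0$, both $V$ and minus the bracket are $\asymp\alpha^2+\beta^2$ on our compact set. Thus $V_{j+1}\le(1-c\Delta_j)V_j+C\Delta_je^{-N_j/2}$, and $(\alpha_j,\beta_j)$ tends to zero exponentially in $N_j$.

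The linearization of (35) has eigenvalues $(-1\pm i\sqrt7)/4$. In a complex coordinate $z$ that diagonalizes it,

$$
|z_{j+1}|\le e^{-\Delta_j/4}\big(1+C\Delta_j|z_j|\big)|z_j|+C\Delta_j^2 .
$$

Both $\sum\Delta_j|z_j|$ and $\sum\Delta_j^2e^{N_j/4}$ converge, so $z_j=O(e^{-N_j/4})$. Hence $S$ and $k$ tend to $1/2$. Up to factors $1+O(e^{-N/4})$, the definitions (23) give

$$
h=\frac b{\sqrt3}\,e^{-N/2},\qquad \sqrt P=\frac{2\sqrt3\,\tau}{b}\,e^{N/2},\qquad \delta\big(e^{N/2}\big)=\frac b{\sqrt3}.
$$

We sum the last relation and use $t=2\ell j+O(1)$. Within one round trip, $N$ and $\ln P$ vary by $O(\varepsilon)$. Uniformly in $y$, we obtain

$$
e^{N}=\frac{b^2t^2}{12\,\ell^2}\big(1+O(t^{-1/2})\big),\qquad \sqrt P=\frac{\tau t}{\ell}\big(1+O(t^{-1/2})\big). \tag{36}
$$

We turn to the other fields. The pointwise formula (26), applied at both walls, gives

$$
\sup|w_{j+1}|\le\big(e^{-\Delta_j/2}+O(\varepsilon_j^2)\big)\sup|w_j|+C\Delta_j|\bar w_j| .
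$$

With (34), this implies $\sup|w_j|=O(e^{-N_j/2})$.

Along the reflected rays, $d\xi_{j+1}/d\xi_j=1+O(\varepsilon_j^2)$, and the product of these factors converges. The changes of coordinates made in Section 3.2 thus have derivatives bounded above and below, uniformly in $j$. In the original coordinates, therefore, $N_u,N_v\asymp1/t$ and $\chi_u,\chi_v=O(1/t)$. Equation (8) gives $\sigma_{uv}=O(t^{-2})$, so $\sigma_u$ and $\sigma_v$ are bounded.

Finally, the change of $\chi$ along wall 0 in one round trip is $\bar w_j+\bar w_j'=O(j^{-2}\ln j)$, which is summable. Using also $e^{2\sigma}=9H^2N_uN_v/P$, we find

$$
\chi=\chi_\infty+O\Big(\frac{\ln t}t\Big),\qquad e^\sigma\asymp t^4,\qquad e^\Phi\asymp t^{-5}, \tag{37}
$$

with $\chi_\infty$ constant. A constant shift of $\psi$ maps solutions to solutions, so the string coupling can be made uniformly small on $t\ge0$.

### 4.4 Geodesic completeness

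We continue with $b>0$. Consider a causal geodesic, reflected at the walls, with conserved momenta $p_r$ and rest mass $m_0\ge0$. Its energy $E=-p_t$ is unchanged by reflections and satisfies

$$
E^2=p_y^2+\mathcal M^2,\qquad \mathcal M^2=e^{2B}\Big(m_0^2+\sum_rp_r^2e^{-2A-2a_r}\Big),\qquad \frac{dE^2}{dt}=\partial_t\mathcal M^2 .
$$

By Section 4.3, $e^{2B}\asymp t^{17/2}$ and $\partial_t\mathcal M^2=O(t^{17/2})$. Hence $E=O(t^{19/4})$, and the affine length $\int e^{2B}dt/E$ diverges as $t\to\infty$.

In the string frame, $e^{2B}$ is replaced by a factor $\asymp t^6$ and $\partial_t\mathcal M^2=O(t^8)$. Then $E=O(t^{9/2})$ and the conclusion is the same. The walls also have infinite proper time in both frames.

### 4.5 The exceptional case

Suppose now that $b=0$. Then (33) gives $\|\tilde w_j\|\le KL_j\|w_j\|$ for every $j$. Hence $\|w_j\|\le2|\bar w_j|$, and (29) yields $\|w_j\|=O(e^{-N_j})$.

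By (28), $Pe^{-2N}$ is bounded above, so $khe^N=\tau e^N/\sqrt P$ is bounded below. Also by (28),

$$
h_je^{N_j}\asymp G_j,\qquad G_j=\exp\sum_{l<j}k_l\Delta_l .
$$

Thus $G_{j+1}-G_j\ge k_jG_j\Delta_j\ge c\Delta_j$, and $he^N$ grows at least linearly in $N$. It follows that $S=O(N^{-2})$ and that $\sum S_j\Delta_j$ converges. Equation (28) then shows that $Pe^{-2N}$, and with it $\mu$, has a positive limit.

The conclusions of Section 4 can be collected as follows.

**Result 2.** *Let $T_0+T_1>0$ and let $\Lambda_e$ be arbitrary. There are constants $L_*,K>0$, depending only on $\tau_0,\tau_1,\Lambda$, with $KL_*\le1/2$ and the following property. A solution that contains one crossing leaving wall 0 with $L\le L_*$ exists for all $t\ge0$, and exactly one of two cases occurs.*

*(a) The solution obeys (36) and (37) for some $b>0$, and no causal geodesic reaches $t=\infty$ at finite affine parameter, in either frame.*

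*(b) The function $\mu$ tends to a positive constant, as in the solutions without waves.*

*Case (a) occurs whenever $\|\tilde w\|>KL\|w\|$ on the given crossing.*

The last condition excludes only profiles that are constant up to a relative error $KL$.

## 5. Cosmology of the D8/O8 system

### 5.1 Stability

Let $\mathcal B$ be the set of initial data whose solution contains a crossing leaving wall 0 with $L<L_*$ and $\|\tilde w\|>KL\|w\|$. By continuous dependence, $\mathcal B$ is open. Every solution of case (a) has its data in $\mathcal B$, since $L_j\to0$ and $\|\tilde w_j\|/\|w_j\|\to1$. Case (a) is thus stable under all small perturbations of the form (3).

We must still show that $\mathcal B$ is not empty. Take an exact solution of Section 2.2. For large $N$, equations (18) and (19) give

$$
\frac{dU_1}{dN}\sim\frac{3e^N}\mu,\qquad D\sim3\tau\mu^{-3/2}N .
$$

A crossing leaving wall 0 has constant $U$, so $U_1(N+h)-U_1(N)=D(N)$. Therefore

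$$
h\sim\frac{\tau}{\sqrt\mu}Ne^{-N},\qquad k\sim\frac1N,\qquad S=0,\qquad L\sim\frac\tau{\sqrt\mu}N^2e^{-N}\to0 . \tag{38}
$$

Fix a late crossing $\Gamma$ with $L<L_*$. On this background, solve the linear equation (7) for one component of $\chi$, with data $\chi=0$ and $\chi_t=g(y)$. We take $g$ smooth and supported in the interior of the interval.

The linear map from $g$ to the profile $w$ on $\Gamma$ is injective. Indeed, if $w=0$, estimate (25) shows that $\chi$ is constant in the triangle above $\Gamma$. This triangle contains a complete time slice, so uniqueness gives $g=0$. Since $\bar w=0$ is a single linear condition, we can choose $g$ with $\bar w=0$ and $w\ne0$.

By Section 1.3, for small $\eta$ there are admissible data with $\chi_t=\eta g$ that tend to the exact data as $\eta\to0$. The field $\chi/\eta$ solves (7) with coefficients converging uniformly on the past of $\Gamma$. It therefore converges in $C^1$ to the linear solution. For small $\eta\neq0$ we still have $L<L_*$, while $\|\tilde w\|/\|w\|$ is close to one. These data belong to $\mathcal B$. Thus $\mathcal B$ is non-empty, and its closure contains the expanding solutions of Section 2.2.

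Consider finally the DMT solution (13). Following Section 1.3, keep $\chi=0$ and change the initial velocity of wall 0 to $\dot H=m\sinh\omega+\eta$. Then

$$
\mu=H(0,0)^{-2/3}\big(2m\eta\sinh\omega+\eta^2\big). \tag{39}
$$

For small $\eta>0$ we have $\mu>0$, both walls expand, and $H_v,H_y>0$ on the initial slice. Since $c_0>0$, the function $F$ is finite and positive for all $H\ge H(0,0)$ and $c\in[c_0,c_1]$. Moreover $D>0$ at $H_*=H(0,\ell)$, because $U$ decreases with $y$ on the slice and increases along wall 0. The perturbed solution is therefore one of those of Section 2.2, and it lies in the closure of $\mathcal B$.

For small $\eta<0$ we have $\mu<0$ if $\omega>0$, and $\dot H<0$ if $\omega=0$. Both are open conditions, and $\tau_0^2\ge\Lambda$, so Result 1 applies. Letting $\eta\to0$ from either side, we obtain:

**Result 3.** *For all tensions with $T_0+T_1>0$ and all $\Lambda_e$, a non-empty open set of initial data evolves to the regime (36)–(37). Every neighbourhood of the DMT data contains an open set of data that evolve to this regime, and an open set for which wall 0 has a finite lifetime.*

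### 5.2 Compactification to four dimensions

As in [4, 5], we compactify $x_4,\dots,x_8$ on a torus and place the gauge fields on wall 1. The tree-level coupling $1/g_{YM}^2$ is proportional to $e^{-\Phi}$ times the string-frame volume of the torus:

$$
\frac1{g_{YM}^2}\propto\exp\Big(\frac\psi4+a_4+\dots+a_8\Big). \tag{40}
$$

It depends on $\chi$ alone. In the DMT solution it is constant because $\chi$ is set to a constant. By (37), it converges to a finite non-zero value for all data in $\mathcal B$, and so do the ratios of the eight scale factors.

On the attractor, (36) gives $\dot H\propto H^{1/6}$ asymptotically. The scale factor on the wall is proportional to $H^{-1/6}$ in the string frame and to $H^{1/9}$ in the five-dimensional Einstein frame. The corresponding proper times obey $dt_s\propto H^{-1/6}ds$ and $dt_E\propto H^{1/9}ds$. The three late-time regimes compare as follows.

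| | DMT | No waves, $\mu>0$ | Attractor |
|---|---|---|---|
| $\dot H$ | constant | $H^{1/3}$ | $H^{1/6}$ |
| String-frame scale factor | $t_s^{-1/5}$ | $t_s^{-1/3}$ | $t_s^{-1/4}$ |
| String coupling | $t_s^{-1}$ | $t_s^{-5/3}$ | $t_s^{-5/4}$ |
| Einstein-frame scale factor | $t_E^{1/10}$ | $t_E^{1/7}$ | $t_E^{2/17}$ |
| Effective $p/\rho$ | $17/3$ | $11/3$ | $14/3$ |
| Stable within (3) | no | no | yes |

The exponents in the first column reproduce those of [4, 5].

A hierarchy of scales is still generated on the attractor. The string-frame length of the interval grows as $R\asymp t^3$ and the torus volume decreases as $V_5\asymp t^{-5}$. In string units, the four-dimensional Planck mass therefore obeys $M_P^2\asymp e^{-2\Phi}V_5R\asymp R^{8/3}$. This replaces the relation $M_P^2\sim R^{8/5}$ of [4].

## Conclusion

The constant-velocity cosmology of [3, 5] lies at a threshold between collapse and unlimited expansion. The exact solutions on the expanding side are in turn unstable to arbitrarily small waves, which drive the system to a regime where wave energy and uncancelled tension keep a fixed ratio. This regime is nonlinearly stable, complete to the future and weakly coupled, and it makes the gauge couplings constant at late times without fine tuning. It needs only a positive total tension, so it exists in all the $SO(M)\times USp(32-M)$ models, including those with $M\ge16$.

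These statements concern the classical action (1), with $\Lambda_1$ constant, the branes held at the fixed points and the metric of the form (3). We have not classified the data that satisfy neither the criterion of Result 1 nor that of Result 2, and we have not studied the past of the new solutions. Perturbations that depend on the coordinates along the walls, and quantum corrections, remain open problems.
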